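\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Hol}{\mathcal O}
\newcommand{\Ana}{\mathcal A}
\newcommand{\Smooth}{\mathcal C^\infty}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\llrr}[1]{\llbracket #1 \rrbracket}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{A short proof of strict quantization\\ for polynomial Poisson structures}
\author{Claude}
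\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the two main theorems of Barmeier and Schmitt on strict deformation quantizations of polynomial Poisson structures on $\R^d$. Both follow from one summation lemma, because the star product of two monomials of total degree $n$ can be computed in $\mathrm O(n^2)$, respectively $\mathrm O(n)$, steps of bounded norm. The proof needs no closed formula for these products, no graphical expansion and no separate estimate for the classical limit.

For the quantizations on entire functions, it also shows that the product is smooth in $\hbar$, with the formal star product as its Taylor series.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A formal star product $f \star g = \sum_{k \geq 0} t^k B_k(f,g)$ deforms the pointwise product of functions on a Poisson manifold in the direction of the Poisson bracket \cite{bayen}. Such products always exist \cite{kontsevich}. To obtain quantum observables one has to replace $t$ by a number $\hbar$, but the series diverges for general smooth functions. Following S.~Beiser and S.~Waldmann \cite{beiserwaldmann}, one therefore starts from a small algebra on which it converges and completes this algebra in a topology making the product continuous. Constant and linear Poisson structures were treated in this way in \cite{waldmann,esw}; see \cite{ehw,heins} for recent developments.

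For nonlinear polynomial Poisson structures, S.~Barmeier and P.~Schmitt \cite{bs} obtained strict quantizations from the combinatorial star products of Barmeier and Z.~Wang \cite{bw}. In this article we give a short proof of their two main theorems. The terminology is recalled in \S\ref{sec:star}. The first theorem is a general criterion.

\begin{theorem}[{\cite[\S1 and \S3.2.2]{bs}}]
\label{thm:general}
Let $\Omega \subset \C$ be a connected open neighbourhood of $0$. Suppose that a polynomial Poisson structure $\eta$ on $\R^d$ is quantized by a combinatorial star product $\star$ for which there are constants $\alpha, \beta$ such that, for all $i,j,K,L$:
\begin{enumerate}[label={\textup{(\alph*)}}]
\item $x_i \star x_j$ is a polynomial in $x_1, \dotsc, x_d$ whose coefficients are Taylor series of holomorphic functions on $\Omega$,
\item $x^K \star x^L$ is reached after at most $\alpha(\abs K + \abs L)^2$ reductions,
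\item $x^K \star x^L$ has degree at most $\beta(\abs K + \abs L)$.
\end{enumerate}
Then for each $\hbar \in \Omega$ the product $\star_\hbar$ of polynomials is continuous in the MacGyver topology and has a unique continuous extension to the completion. These extensions form a strict deformation quantization of $(\R^d,\eta)$.

For $f,g$ in the completion, $f \star_\hbar g$ and $\frac1{\I\hbar}(f \star_\hbar g - g \star_\hbar f)$ are holomorphic in $\hbar \in \Omega$, the latter with value $\{f,g\}_\eta$ at $0$. The Taylor series of $f \star_\hbar g$ at $0$ is $f \star g$, and it converges absolutely and locally uniformly on every disc in $\Omega$ centred at $0$.
\end{theorem}

The second theorem quantizes five families of Poisson structures on the much larger space $\Ana(\R^d)$ of functions given by everywhere convergent power series.

\begin{theorem}[{\cite[\S1]{bs}}]
\label{thm:examples}
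Let $N \in \N_0$ and $c \in \R$, and let $\eta$ be given by one of the following brackets:
\begin{enumerate}[label={\textup{(\alph*)}}]
\item $\{x_j,x_i\} = x_i x_j$ for $i<j$, on $\R^d$,
\item $\{y,x\} = xy$, $\{z,x\} = -xz$, $\{z,y\} = yz + x^N$ on $\R^3$, the exact structure with potential $-xyz - x^{N+1}/(N+1)$,
\item $\{y,x\} = \{z,x\} = 0$, $\{z,y\} = yz + x^N$ on $\R^3$,
\item $\{y,x\} = \frac12(x^2+y^2)$ on $\R^2$,
\item $\{y,x\} = xy + c$ on $\R^2$.
\end{enumerate}
Then $\eta$ is quantized by a formal star product $\star$ which converges on polynomials for every $\hbar \in \C$. For every $\hbar \in [0,\infty)$ the product $\star_\hbar$ is continuous in the $\mathrm T_0$-topology and extends continuously to the completion $\Ana(\R^d)$. These extensions form a strict deformation quantization of $(\R^d,\eta)$.
\end{theorem}

The proofs in \cite{bs} rely on the associativity criterion and the graphical formula of \cite{bw}. For Theorem~\ref{thm:examples} they derive closed formulae for products of monomials, which in cases (b), (c) and (e) are sums over binary words. The product and the rescaled commutator are then estimated separately for each type of formula, and an approximation argument carries the dependence on $\hbar$ over to the completion.

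Our proof rests on three observations. Throughout, $n$ is the total degree of the two monomials being multiplied.
\begin{enumerate}
\item A bound for their product on $\hbar$-discs of radius about $1/n$ controls all its $\hbar$-derivatives. The Weierstrass M-test then gives continuity, the dependence on $\hbar$, the Taylor series and the classical limit at once (Lemma~\ref{lem:sum}).
\item This bound can be found by counting steps, without computing the product. There are $\mathrm O(n^2)$ reductions in Theorem~\ref{thm:general} and at most $n$ multiplications by a generator in Theorem~\ref{thm:examples}. This accounts for the two topologies.
\item The five examples are subalgebras of quantum tori, hence associative (\S\ref{subsec:tori}). That they are given by bidifferential operators follows from an elementary lemma which applies to every combinatorial star product (Lemma~\ref{lem:diff}).
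\end{enumerate}
Only textbook analysis is used. Besides the two theorems, we obtain smoothness in $\hbar$ and local multiplicative convexity in all five examples (Remark~\ref{rem:extra}). The further results of \cite{bs}, on other choices of parameters, polydiscs, symmetrized products and positivity, are not discussed here.

Several ingredients are due to others. The bound for iterated reductions in \S\ref{subsec:general} is that of \cite{bs}, and our five products belong to the families constructed there. Weighted $\ell^1$-estimates for structure constants go back to \cite{beiserwaldmann}. Describing a star product by left multiplication operators is a method of M.V.~Karasev and V.P.~Maslov \cite{karasevmaslov}, and the substitution in \S\ref{subsec:tori} is an instance of G.~Cauchon's deletion of derivations \cite{cauchon}. Lemma~\ref{lem:diff} is known for combinatorial star products from \cite{bw}; we prove it by a Hochschild cocycle induction of a standard kind (cf.\ \cite[Prop.~2.2.3]{ks}). Apart from \cite{bs}, the closest work is by A.Yu.~Pirkovskii. He described the locally multiplicatively convex completions of quantum affine spaces and of the quantum Weyl algebra for fixed $q$ \cite{pirkovskii1}, and constructed strict quantizations in Rieffel's sense for the relations of case (a) \cite{pirkovskii2}.

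\section{Star products}
\label{sec:star}

We fix notation in \S\ref{subsec:basic} and show in \S\ref{subsec:comb} that combinatorial star products are differential. The products for Theorem~\ref{thm:examples} are constructed in \S\ref{subsec:tori}.

\subsection{Basic notions}
\label{subsec:basic}

Let $\Pol = \C[x_1,\dotsc,x_d]$. For $K \in \N_0^d$ we write $x^K = x_1^{K_1} \dotsb x_d^{K_d}$ and $\abs K = K_1 + \dotsb + K_d$. All functions are complex-valued.

\paragraph{Formal products}
A \emph{formal deformation} of $\Pol$ is an associative $\C\llrr t$-bilinear product $f \star g = \sum_k t^k B_k(f,g)$ on $\Pol\llrr t$ with unit $1$ and $B_0(f,g) = fg$. It \emph{quantizes} $\eta$ if $B_1(f,g) - B_1(g,f) = \I\{f,g\}_\eta$. Both sides are derivations in each argument, so it suffices to check this on generators.

We call $\star$ \emph{differential} if each $B_k$ is a bidifferential operator with polynomial coefficients. The same series then defines a formal star product on $\Smooth(\R^d)\llrr t$. Indeed, the axioms are identities between polydifferential operators, and these can be tested on polynomials.

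\paragraph{Holomorphic families}
Let $\Omega$ be a connected open neighbourhood of $0 \in \C$ and $\Hol(\Omega)$ its ring of holomorphic functions. A \emph{holomorphic family} is an associative $\Hol(\Omega)$-bilinear product on $\Hol(\Omega)[x_1,\dotsc,x_d]$ with unit $1$ which is the usual product at $\hbar = 0$. Evaluation at $\hbar \in \Omega$ gives a product $\star_\hbar$ on $\Pol$. Taylor expansion at $0$ gives a formal deformation $\star$.

\paragraph{Topologies}
For $f = \sum_K f_K x^K$, $s \in \{1,2\}$ and $C \geq 1$ put
\[
\norm f = \sum_K \abs{f_K}, \qquad \norm f_{s,C} = \sum_K \abs{f_K}\, C^{\abs K^s}.
\]
As $C$ varies, the norms $\norm{\cdot}_{s,C}$ define the \emph{$\mathrm T_0$-topology} on $\Pol$ if $s=1$ and the \emph{MacGyver topology} if $s=2$. The completion $E_s$ is the Fr\'echet space of power series for which all these norms are finite, so that $E_2 \subset E_1 = \Ana(\R^d)$. Each $f \in E_s$ is the limit of its Taylor polynomials. Convergence in $E_s$ implies locally uniform convergence on $\C^d$, and hence convergence in $\Smooth(\R^d)$.

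\begin{definition}[{\cite[\S2.1]{bs}}]
\label{def:strict}
Let $A$ be a Fr\'echet space with $\Pol \subset A \subset \Smooth(\R^d)$. Continuous associative products $\star_\hbar$ on $A$, for $\hbar \in [0,\epsilon)$, form a \emph{strict deformation quantization} of $(\R^d,\eta)$ if for all $f,g \in A$ we have $f \star_0 g = fg$ and $\{f,g\}_\eta \in A$, the map $\hbar \mapsto f \star_\hbar g$ is continuous, and $\frac1{\I\hbar}(f \star_\hbar g - g \star_\hbar f) \to \{f,g\}_\eta$ in $A$ as $\hbar \to 0$.
\end{definition}

\subsection{Combinatorial star products}
\label{subsec:comb}

A word in $x_1,\dotsc,x_d$ is \emph{ordered} if its indices are nondecreasing, and we identify monomials with ordered words. Suppose elements $\varphi_{ji} \in t\Pol\llrr t$ are given for $j>i$. The \emph{reduction} $R$ is the linear operator on the free algebra which fixes ordered words and, in any other word, replaces the right-most factor $x_j x_i$ with $j>i$ by $x_i x_j + \varphi_{ji}$. The \emph{combinatorial star product} $x^K \star x^L$ is the $t$-adic limit of $R^m(x^K x^L)$. In particular $x_j \star x_i = x_i x_j + \varphi_{ji}$.

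In Theorem~\ref{thm:general}, associativity is part of the assumption that $\star$ quantizes $\eta$. Hypothesis (b) says that $R^m(x^K x^L)$ involves only ordered words for $m = \lfloor \alpha(\abs K + \abs L)^2 \rfloor$.

We call a formal deformation \emph{ordered} if $x^K \star x^L = x^{K+L}$ whenever the word $x^K x^L$ is ordered. Associative combinatorial star products have this property by definition.

\begin{lemma}
\label{lem:diff}
Every ordered formal deformation of $\Pol$ is differential.
\end{lemma}

\begin{proof}
Any bilinear map $B \colon \Pol \times \Pol \to \Pol$ has a unique, possibly infinite, expansion
\[
B(f,g) = \sum_{K,L} p_{K,L}\, \partial^K f\, \partial^L g, \qquad p_{K,L} \in \Pol,
\]
found recursively by inserting $(f,g) = (x^K,x^L)$. The same holds for trilinear maps. The \emph{order} of a term is its total number of derivatives. For $B = B_k$ with $k \geq 1$, the recursion gives $p_{K,L} = 0$ whenever $x^K x^L$ is ordered, because deleting letters from an ordered word leaves it ordered.

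Suppose that $B_1,\dotsc,B_{k-1}$ are bidifferential. By associativity in order $t^k$,
\[
(\mathsf b B_k)(f,g,h) := f B_k(g,h) - B_k(fg,h) + B_k(f,gh) - B_k(f,g)h
\]
is a finite sum of compositions of these operators, so its terms have bounded order. The Leibniz rule shows that $\mathsf b$ preserves the order. For all large $m$, the part $G$ of $B_k$ of order $m$ therefore satisfies $\mathsf b G = 0$. This means that $f \circ g = fg + \varepsilon G(f,g)$ is an associative product on $\Pol[\varepsilon]/(\varepsilon^2)$.

If $m \geq 3$, then $G(x_i,x_j) = 0$, so the generators commute under $\circ$. Moreover, $G(x^K,x^L) = 0$ whenever $x^K x^L$ is ordered, so each monomial is the $\circ$-product of its letters. Hence $x^K \circ x^L = x^{K+L}$ for all $K,L$, that is, $G = 0$. Thus the expansion of $B_k$ is finite.
\end{proof}

\subsection{Star products from quantum tori}
\label{subsec:tori}

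Let $q_{ij}$, $i<j$, be invertible entire functions of $\hbar$. The \emph{quantum torus} is the free $\Hol(\C)$-module with basis $u^K$, $K \in \mathbb Z^d$, and product
\[
u^K u^L = \prod_{i<j} q_{ij}^{K_j L_i}\; u^{K+L}.
\]
It is associative because the exponents are bilinear, and $u_j u_i = q_{ij} u_i u_j$ for $i<j$.

\paragraph{Cases (a) and (d)}
Take all $q_{ij}$ equal to one function $q$ with $q(0) = 1$. The $u^K$ with $K \in \N_0^d$ span a subalgebra. Writing $x$ for $u$, we obtain an ordered holomorphic family with
\begin{equation}
\label{eq:affine}
x_i \star x^L = q^{L_1 + \dotsb + L_{i-1}}\, x_i x^L .
\end{equation}
For $q = \E^{\I\hbar}$ it quantizes (a). In case (d), the coordinates $w_1 = x - \I y$ and $w_2 = x + \I y$ satisfy $\{w_2,w_1\} = \I w_1 w_2$. So we use \eqref{eq:affine} in the variables $w_1,w_2$, with $q = \E^{-\hbar}$.

\paragraph{Cases (b), (c) and (e)}
Let $q = \E^{\I\hbar}$, $r \in \{1,q\}$ and $\gamma \in \R$. In the quantum torus with generators $x,y,u$ and relations $yx = rxy$, $ux = r^{-1}xu$, $uy = qyu$, put
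\[
z = u - \gamma x^N y^{-1}.
\]
Then $zx = r^{-1}xz$, and
\[
z y^m - q^m y^m z = \gamma \bigl( q^m y^m x^N y^{-1} - x^N y^{m-1} \bigr) = \gamma (q^m r^{Nm} - 1)\, x^N y^{m-1}.
\]
Denoting the product by $\star$, we find for $\ell,m,p \in \N_0$ that
\begin{equation}
\label{eq:left}
\begin{aligned}
x \star x^\ell y^m z^p &= x^{\ell+1} y^m z^p, \\
y \star x^\ell y^m z^p &= r^\ell\, x^\ell y^{m+1} z^p, \\
z \star x^\ell y^m z^p &= r^{-\ell} q^m\, x^\ell y^m z^{p+1} + \gamma r^{-\ell} (q^m r^{Nm} - 1)\, x^{\ell+N} y^{m-1} z^p .
\end{aligned}
\end{equation}
The last term vanishes for $m = 0$, so no negative power of $y$ occurs. Hence the elements $x^\ell y^m z^p$ span a subalgebra. They are linearly independent, since the term of highest degree in $u$ of $x^\ell y^m z^p$ is $x^\ell y^m u^p$. Identifying them with the commutative monomials gives an ordered holomorphic family with
\[
y \star x = rxy, \qquad z \star x = r^{-1}xz, \qquad z \star y = qyz + \gamma(qr^N - 1)x^N .
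\]
It quantizes (b) if $r = q$ and $\gamma = 1/(N+1)$, and (c) if $r = 1$ and $\gamma = 1$. For (e), take $r = 1$, $N = 0$ and $\gamma = c$, restrict to the subalgebra of polynomials in $y,z$, and rename these variables $x,y$.

\medskip

All five products have entire coefficients, so they converge on polynomials for every $\hbar \in \C$. By Lemma~\ref{lem:diff}, applied in case (d) in the coordinates $w_1,w_2$, they are differential and thus define formal star products on $\Smooth(\R^d)\llrr t$. This proves the first assertion of Theorem~\ref{thm:examples}.

\section{Continuity}
\label{sec:cont}

In \S\ref{subsec:sum} we reduce all analytic assertions to one bound on monomials. We verify this bound for Theorem~\ref{thm:general} in \S\ref{subsec:general} and for Theorem~\ref{thm:examples} in \S\ref{subsec:examples}.

\subsection{A summation lemma}
\label{subsec:sum}

Let $S \subset \C$ be convex with more than one point. We call a map $S \to E_s$ \emph{smooth} if it has derivatives of all orders, taken as limits of difference quotients within $S$. Such a map is holomorphic in the interior of $S$.

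\begin{lemma}
\label{lem:sum}
Let $s \in \{1,2\}$, $\beta, Q \geq 1$ and $\delta > 0$. Consider a holomorphic family on a domain $\Omega$ containing the closed $\delta$-neighbourhood of $S$. Suppose that for all $K,L$ with $n = \abs K + \abs L \geq 1$,
\begin{equation}
\label{eq:bound}
\deg(x^K \star_\hbar x^L) \leq \beta n \quad\text{and}\quad \norm{x^K \star_\hbar x^L} \leq Q^{n^s} \qquad \text{if } \operatorname{dist}(\hbar,S) \leq \delta/n .
\end{equation}
Then:
\begin{enumerate}
\item For $\hbar \in S$, the product $\star_\hbar$ has a unique continuous extension to $E_s$. This extension is associative, and $S \ni \hbar \mapsto f \star_\hbar g$ is smooth for all $f,g \in E_s$.
\item If $[0,\epsilon) \subset S$ for some $\epsilon > 0$ and $\star$ is a differential quantization of $\eta$, then the Taylor series of $f \star_\hbar g$ at $0$ is $f \star g$, and $(E_s,\star_\hbar)$ is a strict deformation quantization of $(\R^d,\eta)$.
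\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k \geq 0$ and $C \geq 1$, and put $D = (2^k Q C^{\beta^s})^2$. For $\hbar \in S$, Cauchy's estimate on the circle of radius $\delta/n$ about $\hbar$ gives
\[
\norm{\partial_\hbar^k (x^K \star_\hbar x^L)}_{s,C}
\leq k!\, (n/\delta)^k\, Q^{n^s} C^{(\beta n)^s}
\leq k!\, \delta^{-k} D^{\abs K^s} D^{\abs L^s},
\]
where we used $n \leq 2^{n^s}$ and $n^s \leq 2\abs K^s + 2\abs L^s$. The final bound also holds for $K = L = 0$. Hence for $f,g \in E_s$,
\begin{equation}
\label{eq:mtest}
\sum_{K,L} \abs{f_K} \abs{g_L} \sup_{\hbar \in S} \norm{\partial_\hbar^k (x^K \star_\hbar x^L)}_{s,C} \leq k!\, \delta^{-k} \norm f_{s,D} \norm g_{s,D}.
\end{equation}
So the series $f \star_\hbar g := \sum_{K,L} f_K g_L\, x^K \star_\hbar x^L$ and all its termwise derivatives converge in $E_s$, uniformly on $S$. Since $S$ is convex, the sum is smooth and may be differentiated term by term. Continuity of the product is \eqref{eq:mtest} for $k = 0$. Uniqueness and associativity follow from the density of $\Pol$. This proves the first part.

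In the second part, the $k$-th Taylor coefficient at $0$ is $\sum_{K,L} f_K g_L B_k(x^K,x^L) \in E_s$. It equals $B_k(f,g)$, because $B_k$ is bidifferential and the Taylor polynomials of $f$ and $g$ converge in $\Smooth(\R^d)$. For $k = 0$ this says that $f \star_0 g = fg$. For $k = 1$ it says that $\hbar \mapsto f \star_\hbar g - g \star_\hbar f$, which vanishes at $0$, has derivative $\I\{f,g\}_\eta \in E_s$ there. All conditions of Definition~\ref{def:strict} follow.
\end{proof}

\subsection{The general criterion}
\label{subsec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $\alpha,\beta \geq 1$. By (a), the reduction $R$ is defined over $\Hol(\Omega)$. Taylor expansion embeds this ring in $\C\llrr t$, so (b), (c) and associativity hold over $\Hol(\Omega)$. Thus $\star$ is a holomorphic family, with
\[
x^K \star_\hbar x^L = R_\hbar^{\lfloor \alpha n^2 \rfloor}(x^K x^L), \qquad n = \abs K + \abs L .
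\]

Let $S$ be an open disc whose closed $\delta$-neighbourhood lies in $\Omega$ for some $\delta > 0$. Choose $M \geq 1$ bounding all $\norm{x_j \star_\hbar x_i}$ on this neighbourhood. Equip the free algebra with the $\ell^1$-norm in the basis of words. Then $R_\hbar$ has operator norm at most $M$, so $\norm{x^K \star_\hbar x^L} \leq M^{\alpha n^2}$. Together with (c), this is \eqref{eq:bound} for $s = 2$ and $Q = M^\alpha$.

Such discs cover $\Omega$, and $\star$ is differential by Lemma~\ref{lem:diff}. Lemma~\ref{lem:sum} therefore gives the continuous extensions, their holomorphy, their Taylor series and the strict quantization. The remaining assertions hold for any holomorphic map into a Fr\'echet space: its Taylor series converges absolutely and locally uniformly on each disc in its domain, and it can be divided by $\hbar$ if it vanishes at $0$.
\end{proof}

\subsection{The five examples}
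\label{subsec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
We use the products of \S\ref{subsec:tori}, setting $r = 1$ and $N = \gamma = 0$ in cases (a) and (d). Let $\beta = N+1$ and
\[
S = \{ \hbar \in \C \mid \abs{q(\hbar)} \leq 1,\ \abs{r(\hbar)} = 1 \}.
\]
This is the real line in case (b), the closed right half-plane in case (d), and the closed upper half-plane otherwise. In each case $S$ is convex and contains $[0,\infty)$.

Let $n = \abs K + \abs L \geq 1$ and $\operatorname{dist}(\hbar,S) \leq 1/n$. Then $q$, $r$ and $r^{-1}$ have modulus at most $\E^{1/n}$ at $\hbar$. By \eqref{eq:affine} and \eqref{eq:left}, $x_i \star_\hbar x^J$ is a sum of at most three terms of degree at most $\abs J + \beta$. Their coefficients are, respectively, $1$, $\gamma$ and $-\gamma$ times a product of at most $\beta\abs J$ factors $q$, $r$, $r^{-1}$. Hence
\[
\norm{x_i \star_\hbar x^J} \leq Q := (1 + 2\abs\gamma)\, \E^{\beta^2} \qquad \text{if } \abs J \leq \beta n .
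\]
So on polynomials of degree at most $\beta n$, left multiplication by a generator has operator norm at most $Q$.

Since the product is associative and ordered, $x^K \star_\hbar x^L$ arises from $x^L$ by $\abs K$ such multiplications. During this process the degree never exceeds $\abs L + \beta \abs K \leq \beta n$. Therefore $\norm{x^K \star_\hbar x^L} \leq Q^n$, which gives \eqref{eq:bound} for $s = \delta = 1$.

In case (d) we have obtained this bound in the coordinates $w_1,w_2$, with $\beta = 1$. Changing between $(x,y)$ and $(w_1,w_2)$ preserves degrees and multiplies the norm of a polynomial of degree $m$ by at most $2^m$. So \eqref{eq:bound} holds in the coordinates $x,y$ with $4Q$ in place of $Q$.

In all cases the theorem now follows from Lemma~\ref{lem:sum}.
\end{proof}

\begin{remark}
\label{rem:extra}
The proof shows that in all five cases $f \star_\hbar g$ is smooth on $S$ and holomorphic in its interior, with Taylor series $f \star g$ at $0$. Smoothness is stated without proof for case (a) in \cite[\S3.3.2]{bs}.

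The algebras are also locally multiplicatively convex, as shown in \cite{bs} for (a) and (d). For the other three cases, note that for $\hbar \in S$ the factors $q$, $r$, $r^{-1}$ have modulus at most $1$. By \eqref{eq:left}, left multiplication by a generator then has operator norm at most $D = (1+2\abs\gamma)C^\beta$ with respect to $\norm{\cdot}_{1,C}$. The operator norm $p_C(f)$ of $g \mapsto f \star_\hbar g$ thus satisfies $\norm f_{1,C} \leq p_C(f) \leq \norm f_{1,D}$. The norms $p_C$ are submultiplicative, and by these inequalities they define the topology of $\Ana(\R^d)$.
\end{remark}

\end{document}
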